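# A short proof of the instability estimate for the phonon reflection coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gamba, Li and Nair proved that the surface temperature of a two-layer slab, probed with a concentrated pulse, is exponentially insensitive to the interface reflection coefficient when the Knudsen number is small. We give a short, self-contained proof. For a pulse of duration $\theta$, the unscattered temperature has height $O(1/\theta)$ and bounded spatial integral. One collision lowers the height to $O(\log(1/\theta))$, and all later collisions together cost a constant factor. Scattered heat therefore contributes only $O(\theta\log(1/\theta))$ to a measurement window of length $2\theta$.

## 1. The theorem

We use the model of [1]. The transducer is $I_1=[0,1]$ and the substrate is $I_2=[1,1+L]$. Throughout, $i\in\{1,2\}$, $j=3-i$, and $\langle h\rangle=\int_{-1}^1\int_0^\infty h\,d\omega\,d\mu$. The densities $f_i(t,x,\mu,\omega)$ and temperatures $T_i(t,x)$ satisfy

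$$
\varepsilon\partial_t f_i+\mu\nu_i(\omega)\partial_x f_i=\frac{C_\omega T_i-f_i}{\varepsilon\tau_i(\omega)},
\qquad T_i=\frac{\langle f_i/\tau_i\rangle}{Z_i},\qquad x\in I_i. \tag{1}
$$

Here $C_\omega>0$ and $Z_i=\langle C_\omega/\tau_i\rangle<\infty$. The initial data vanish. The inflow is $\phi(t,\mu,\omega)$ at $x=0$ and zero at $x=1+L$. For directions leaving the interface,

$$
f_i(t,1,\mu,\omega)=\rho_i f_i(t,1,-\mu,\omega)+\zeta_i f_j(t,1,\mu,\omega),\qquad (-1)^i\mu>0. \tag{2}
$$

The interface coefficients are determined by the reflection coefficient $\eta(\omega)$ and a fixed constant $c>0$:

$$
\rho_1=\eta,\qquad \zeta_1=\frac{1-\eta}{c},\qquad
\rho_2=1-\frac{\nu_1(1-\eta)}{c\,\nu_2},\qquad \zeta_2=\frac{\nu_1(1-\eta)}{\nu_2}.
$$

We need only the following part of [1, Assumption 3.1].

**(H)** The functions $\nu_i,\tau_i,\eta$ are continuous, with $0<\nu_{\min}\le\nu_i\le\nu_{\max}$, $\ \tau_i\ge\tau_{\min}>0$, and $0\le\eta\le1$.

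In particular, $|\rho_i|+|\zeta_i|\le B$ for a constant $B$ independent of $\eta$.

Fix $\mu_0\in(0,1]$ and $\omega_0>0$, and put $t_1=2\varepsilon/(\mu_0\nu_1(\omega_0))$. The source and the measurement are

$$
\phi=\frac1{\theta^3}\,\Phi\Big(\frac t\theta,\frac{\mu-\mu_0}\theta,\frac{\omega-\omega_0}\theta\Big),
\qquad
\mathcal M(\eta)=\int_0^{t_{\max}}T_1(t,0)\,\Psi\Big(\frac{t-t_1}\theta\Big)\,dt. \tag{3}
$$

The profiles $\Phi$ and $\Psi$ are continuous and supported in $[-1,1]^3$ and $[-1,1]$. In [1], $\Phi$ is a product of three smooth bumps. We set $\phi=0$ for $t\le0$.

**Theorem 1** ([1, Theorem 3.2]). *Assume (H). For every fixed $\varepsilon>0$, every $t_{\max}>0$, and any two reflection coefficients $\eta,\tilde\eta$,*

$$
\limsup_{\theta\to0}|\mathcal M(\eta)-\mathcal M(\tilde\eta)|
\le c_1\,|\eta(\omega_0)-\tilde\eta(\omega_0)|\,e^{-c_0/\varepsilon}.
$$

*The constants do not depend on $\varepsilon,\eta,\tilde\eta$. One can take*

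$$
c_0=\frac{2}{\mu_0\nu_1(\omega_0)\tau_1(\omega_0)},\qquad
c_1=\frac{4\|\Phi\|_\infty\|\Psi\|_\infty}{Z_1\tau_1(\omega_0)}.
$$

This is the main theorem of [1], with the same exponent $c_0$. There too, $\varepsilon$ is fixed and $\theta\to0$, so the side condition $\theta\le\varepsilon^\alpha$ imposed there holds automatically for small $\theta$.

## 2. Previous work and what is new

Sun and Li [2] proved that these measurements determine $\eta$ when $\varepsilon=1$. Chen, Gamba, Li and Nair [1] then proved Theorem 1, and theirs is the only earlier proof I know. For related instability results in stationary radiative transfer, see [3] and its references.

Let $T^0$ be the temperature of the unscattered phonons, obtained by deleting the gain term $C_\omega T_i$ from (1). Let $\mathcal M_0$ be the corresponding measurement. This part is explicit, and the difficulty is to show that $\mathcal M-\mathcal M_0\to0$.

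The proof in [1, Section 4 and Appendices B–D] splits the scattered density into seven terms over three time regimes, and uses a second decomposition in the substrate. It bounds these terms by Hölder's inequality and a weighted $L^p$ estimate for the coupled system, imported from [2]. For fixed $\varepsilon$ the result is $O(\theta^{1-3/q})$, where $q=p/(p-1)>3$.

We replace that argument by one pointwise estimate.

**Proposition 2.** *Assume (H), and let $\phi$ be any Borel source with*

$$
|\phi(t,\mu,\omega)|\le\theta^{-1}\mathbf 1_{[0,\theta]}(t)\,m(\mu,\omega),
\qquad \int_0^1\!\!\int_0^\infty m\,d\omega\,d\mu\le N. \tag{4}
$$

*Then for all $t\ge0$ and $x\in I_i$, endpoints included,*

$$
|T_i(t,x)-T_i^0(t,x)|\le 2\kappa DA\,e^{At}\log(1+t/\theta),
$$

*where*

$$
\kappa=\frac{\nu_{\max}}{\nu_{\min}},\qquad
D=\frac{(1+B)N}{\tau_{\min}\min(Z_1,Z_2)},\qquad
A=\frac{1+B}{\varepsilon^2\tau_{\min}}.
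$$

The simplification comes from estimating the temperature instead of the density. The temperature is an average over $(\mu,\omega)$, so concentrating the source in those variables costs nothing. Also, only the explicit function $T^0$ needs an integral bound, so no energy estimate for the coupled system is required. Both layers and all times are handled together.

The proof uses no result from [1] or [2]. It needs no conservation law, positivity or differentiability of the coefficients. It also improves the remainder at fixed $\varepsilon$ to $O(\theta\log(1/\theta))$.

The tools are classical. Separating the unscattered part is the method of Choulli and Stefanov [4]. The integral equation for the velocity average and its collision series are standard in neutron transport; see [5] for slabs. Lemma 3 below is a form of the kinetic dispersion estimate [6], and its change of variables also occurs in [1, Appendix C]. Bal and Jollivet [7] use the mild time singularities of angularly averaged scattering in dimensions two and higher.

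## 3. The proof

### Step 1. A closed equation for the temperature

Put $v_i=\nu_i/\varepsilon$ and $\sigma_i=1/(\varepsilon^2\tau_i)$, so that $\sigma_i\le\bar\sigma:=1/(\varepsilon^2\tau_{\min})$. Equation (1) becomes

$$
(\partial_t+\mu v_i\partial_x+\sigma_i)f_i=\sigma_iC_\omega T_i .
$$

Extend $T_i$ by zero outside $[0,\infty)\times I_i$. With no inflow from the interface, integration along characteristics would give

$$
h_i=\mathbf 1_{\{i=1,\ \mu>0\}}\,e^{-\sigma_1x/(\mu v_1)}\phi\Big(t-\frac{x}{\mu v_1},\mu,\omega\Big)
+C_\omega\int_0^\infty\sigma_ie^{-\sigma_is}\,T_i(t-s,x-\mu v_is)\,ds. \tag{5}
$$

For directions pointing towards the interface, $f_i=h_i$. Only these directions occur on the right side of (2). Hence, with $d=(x-1)/(\mu v_i)$,

$$
f_i=h_i+\mathbf 1_{\{(-1)^i\mu>0\}}\,e^{-\sigma_id}\big[\rho_ih_i(t-d,1,-\mu,\omega)+\zeta_ih_j(t-d,1,\mu,\omega)\big]. \tag{6}
$$

Applying $Z_i^{-1}\langle\,\cdot\,/\tau_i\rangle$ gives an equation for the pair $T=(T_1,T_2)$:

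$$
T=T^0+KT. \tag{7}
$$

Here $T^0$ collects the terms containing $\phi$, and the linear operator $K$ collects those containing $T$.

By a solution we mean a mild solution: (5)–(7) hold, and $T$ is bounded on bounded time intervals. Step 3 proves existence and uniqueness.

### Step 2. One collision

**Lemma 3.** *Suppose $|S_i(t,x)|\le a(t)$ and $\int_{I_i}|S_i(t,x)|\,dx\le b(t)$ for $i=1,2$. Then, at every point,*

$$
|(KS)_i(t,x)|\le A\int_0^t\min\Big\{a(t-s),\ \frac{\varepsilon\, b(t-s)}{\nu_{\min}\,s}\Big\}\,ds. \tag{8}
$$

*Proof.* By (5) and (6), $(KS)_i$ is the average of a sum of three time integrals against the probability measure $C_\omega\,d\mu\,d\omega/(Z_i\tau_i)$. Under this measure, $\mu$ is uniform on $[-1,1]$ and independent of $\omega$.

In the two integrals coming from the interface, take $s+d$ as the new variable $s$, and use $\mu d=(x-1)/v_i$. Bound all exponentials and indicators by $1$. The three integrands are then bounded by $\bar\sigma$ times

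$$
|S_i(t-s,\,x-\mu v_is)|,\qquad
|\rho_i|\,|S_i(t-s,\,2-x+\mu v_is)|,\qquad
|\zeta_i|\,\Big|S_j\Big(t-s,\,1+\frac{v_j}{v_i}(x-1)-\mu v_js\Big)\Big|,
$$

with $0<s<t$.

For fixed $s$ and $\omega$, each spatial argument is affine in $\mu$, with slope of modulus at least $\nu_{\min}s/\varepsilon$. So the $\mu$-average of each factor $|S|$ is at most $\varepsilon b(t-s)/(\nu_{\min}s)$. It is also at most $a(t-s)$. Since $\bar\sigma(1+|\rho_i|+|\zeta_i|)\le A$, (8) follows. ∎

### Step 3. Proof of Proposition 2

The terms of (6) containing $\phi$ are the incident, reflected and transmitted beams. Each is $\phi(t-\ell,|\mu|,\omega)$ times an attenuation factor at most $1$, times $1$, $\rho_1$ or $\zeta_2$ respectively. The travel times $\ell$ are

$$
\frac{x}{|\mu|v_1},\qquad \frac{2-x}{|\mu|v_1},\qquad \frac1{|\mu|v_1}+\frac{x-1}{|\mu|v_2}.
$$

For fixed $(t,\mu,\omega)$, condition (4) shows that $|\phi(t-\ell,|\mu|,\omega)|\le m(|\mu|,\omega)/\theta$. It also shows that this function vanishes outside an $x$-interval of length at most $\theta\nu_{\max}/\varepsilon$. Integrating in $(\mu,\omega)$ gives

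$$
|T_i^0(t,x)|\le \frac D\theta,\qquad \int_{I_i}|T_i^0(t,x)|\,dx\le\frac{D\nu_{\max}}\varepsilon. \tag{9}
$$

Since $\min(1/\theta,1/s)\le2/(\theta+s)$, Lemma 3 yields

$$
|KT^0|\le 2\kappa DA\int_0^t\frac{ds}{\theta+s}=2\kappa DA\log(1+t/\theta). \tag{10}
$$

For the later collisions, use only the first entry of the minimum in (8). By induction,

$$
|K^nS(t,\cdot)|\le\frac{(At)^n}{n!}\,\sup_{s\le t,\ x,\ i}|S_i(s,x)|. \tag{11}
$$

Thus (7) has exactly one locally bounded solution, $T=\sum_{n\ge0}K^nT^0$. Applying (11) to $S=KT^0$ and using (10), we get

$$
|T-T^0|\le\sum_{n\ge0}|K^n(KT^0)|\le 2\kappa DA\,e^{At}\log(1+t/\theta). \qquad ∎
$$

### Step 4. Proof of Theorem 1

Let $Q_\theta$ be the set of $(\mu,\omega)\in(0,1]\times(0,\infty)$ with $|\mu-\mu_0|\le\theta$ and $|\omega-\omega_0|\le\theta$. The source (3) satisfies (4) with $m=\theta^{-2}\|\Phi\|_\infty\mathbf 1_{Q_\theta}$ and $N=4\|\Phi\|_\infty$.

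The measurement window has length at most $2\theta$. So Proposition 2 gives, for fixed $\varepsilon$ and uniformly in $\eta$,

$$
\mathcal M(\eta)-\mathcal M_0(\eta)=O\big(\theta\log(1/\theta)\big). \tag{12}
$$

At the surface, (5) and (6) give

$$
T_1^0(t,0)=\int_0^1\!\!\int_0^\infty\Big[\phi(t,\mu,\omega)+\eta(\omega)\,e^{-2/(\varepsilon\mu\nu_1\tau_1)}\,\phi\Big(t-\frac{2\varepsilon}{\mu\nu_1},\mu,\omega\Big)\Big]\frac{d\omega\,d\mu}{Z_1\tau_1}. \tag{13}
$$

The first term does not depend on $\eta$, and $\|\phi\|_{L^1}\le N$. Therefore

$$
|\mathcal M(\eta)-\mathcal M(\tilde\eta)|
\le N\|\Psi\|_\infty\,\sup_{Q_\theta}\Big(\frac{|\eta-\tilde\eta|}{Z_1\tau_1}\,e^{-2/(\varepsilon\mu\nu_1\tau_1)}\Big)+O\big(\theta\log(1/\theta)\big).
$$

As $\theta\to0$, the supremum tends by continuity to the value at $(\mu_0,\omega_0)$. This proves Theorem 1. ∎

## 4. Complements

The proof of Theorem 1 is complete. This section relates it to the auxiliary statements in [1].

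### The solution class

The three spatial arguments in Lemma 3 are also affine in $x$, with slopes of modulus at least $1/\kappa$. Hence

$$
\int_{I_i}|(KS)_i(t,x)|\,dx\le\kappa A\int_0^tb(s)\,ds .
$$

By Gronwall's inequality, (7) has at most one solution even among locally integrable temperatures. By (8), changing $S$ on a null set does not change $KS$ at any point. So our solution agrees with the $L^p$ solution used in [1], including its trace at $x=0$.

### The exact limit

Suppose that $\nu_1$ is differentiable at $\omega_0$ and that $t_1<t_{\max}$. When $2\theta<t_1$, the first term of (13) vanishes on the measurement window. In the second term, substitute

$$
\mu=\mu_0+\theta y,\qquad \omega=\omega_0+\theta z,\qquad t=\frac{2\varepsilon}{\mu\nu_1(\omega)}+\theta r .
$$

Dominated convergence and (12) give

$$
\lim_{\theta\to0}\mathcal M(\eta)=\frac{\eta(\omega_0)\,e^{-c_0/\varepsilon}}{Z_1\tau_1(\omega_0)}
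\int\Phi(r,y,z)\,\Psi\Big(r-t_1\Big[\frac y{\mu_0}+\frac{\nu_1'(\omega_0)}{\nu_1(\omega_0)}z\Big]\Big)\,dr\,dy\,dz .
$$

The integral is over $r>0$, and is further restricted to $y<0$ if $\mu_0=1$. In this case the upper limit in Theorem 1 is a limit.

### A remainder polynomial in $1/\varepsilon$

The factor $e^{At}$ does not affect Theorem 1. It can be removed when the interface coefficients are nonnegative, as they are in the physical model.

**Proposition 4.** *Assume (H) and $\rho_i,\zeta_i\ge0$. For the source (3), with $\varepsilon\le1$ and $\theta\le\min(\varepsilon^2,\omega_0/2)$,*

$$
|\mathcal M(\eta)-\mathcal M_0(\eta)|\le C\,\frac{\theta}{\varepsilon^2}\log\Big(2+\frac\varepsilon\theta\Big), \tag{14}
$$

*where $C$ is independent of $\varepsilon$, $\theta$ and $\eta$.*

*Proof.* Replacing $f_2$ by $f_2/c$ replaces $(\zeta_1,\zeta_2)$ by $(c\zeta_1,\zeta_2/c)$ and leaves the measurement unchanged. We may therefore assume $\rho_i+\zeta_i=1$. The operator $K$ preserves nonnegativity.

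Let $\tau^*$ bound $\tau_1$ and $\tau_2$ on $[\omega_0/2,3\omega_0/2]$. Each beam in Step 3 has attenuation factor at most $e^{-\ell/(\varepsilon^2\tau^*)}$, and $\ell\ge(t-\theta)_+$ on its support. So both bounds in (9) gain the factor $E(t)=e^{-(t-\theta)_+/(\varepsilon^2\tau^*)}$. Lemma 3 gives

$$
|KT^0|\le g(t):=2\kappa DA\int_0^t\frac{E(t-s)}{\theta+s}\,ds .
$$

Put $G(t)=\bar\sigma\int_0^tg$, and let $g=G=0$ for $t<0$. We have $E\le1$ and $\bar\sigma\int_0^\infty E=\bar\sigma(\theta+\varepsilon^2\tau^*)\le C$. Hence

$$
g(t)+G(t)\le C\varepsilon^{-2}\log(1+t/\theta). \tag{15}
$$

Regard $g$ and $G$ as temperatures that are constant in $x$ on both layers. We claim that $K(g+G)\le G$. Since $\sigma_ig\le G'$, for every $d\in[0,\infty]$,

$$
\int_0^d\sigma_ie^{-\sigma_is}(g+G)(t-s)\,ds
\le\int_0^de^{-\sigma_is}(G'+\sigma_iG)(t-s)\,ds
=G(t)-e^{-\sigma_id}G(t-d).
$$

Insert $\phi=0$ and $T=g+G$ in (5) and (6). The case $d=\infty$ shows that $h_i\le C_\omega G(t)$. When the interface term in (6) is present, it is therefore at most $C_\omega e^{-\sigma_id}G(t-d)$, while the integral in $h_i$ stops at $s=d$. In all cases $f_i\le C_\omega G(t)$, and averaging proves the claim.

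It follows that $K^{n+1}g\le K^nG-K^{n+1}G$. Summing over $n\ge0$ gives $\sum_{n\ge1}K^ng\le G$, so $|T-T^0|\le g+G$. Integrating (15) over the measurement window proves (14). ∎

The auxiliary remainder stated in [1, Theorem 3.4] is $C\theta^{1-3/q}\varepsilon^{-1-1/q}$. For each $\varepsilon$, (14) is smaller as $\theta\to0$, but it has a larger power of $1/\varepsilon$. I do not claim the power stated there, which does not enter Theorem 1.

That power is derived by treating the constant in the $L^p$ estimate [1, Lemma 4.2] as independent of $\varepsilon$. However, at time $t=\theta\ll\varepsilon^2$ the incident beam is essentially undamped and occupies a length of order $\theta/\varepsilon$. The constant must therefore be at least of order $\varepsilon^{-1/p}$. With this factor restored, the bound of [1] reads $C\theta^{1-3/q}\varepsilon^{-2}$, which follows from (14) in the range of Proposition 4.
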